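\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\area}{area}

\title{A short proof of uniform boundedness for Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cadoret and Charles bounded the Galois-invariant $\ell$-primary part of the Brauer group uniformly in one-dimensional families, for fibres that satisfy the Tate conjecture for divisors. We give a short proof of their theorem which does not assume the uniform open image theorem of Cadoret and Tamagawa. That theorem is recovered on the way, from the Mordell--Lang conjecture, a commutator estimate and the Poincar\'e inequality on a disc.
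\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Fix a prime $\ell$. Let $Y$ be a smooth proper scheme over a field $K$ of characteristic zero. The class of a line bundle on $Y_{\overline K}$ in $H^2(Y_{\overline K},\Q_\ell(1))$ is fixed by an open subgroup of $\Gal(\overline K/K)$. One says that $Y$ satisfies the $\ell$-adic Tate conjecture for divisors if, conversely, every vector fixed by an open subgroup is a $\Q_\ell$-linear combination of such classes. In that case the group $\Br(Y_{\overline K})^{\Gal(\overline K/K)}[\ell^\infty]$ is finite.

\subsection{} This note is about the order of that group as $Y$ moves in a family. V\'arilly-Alvarado and Viray \cite{VAV} bounded it for some one-parameter families of abelian and $K3$ surfaces. The general result over a one-dimensional base is due to Cadoret and Charles \cite[Theorem 1.2.1]{CC}, and our purpose is to give a simpler proof of it.

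\begin{theorem}\label{thm:main}
Let $\pi:X\to S$ be a smooth proper morphism, where $S$ is a curve over a finitely generated field $k$ of characteristic zero. Fix a prime $\ell$ and an integer $d\geq1$. There is a constant $C_d$ such that
$$\big|\Br(X_{s,\overline k})^{\Gal(\overline k/K)}[\ell^\infty]\big|\leq C_d$$
whenever $k\subset K\subset\overline k$ has degree at most $d$, $s\in S(K)$, and $X_s$ satisfies the $\ell$-adic Tate conjecture for divisors.
\end{theorem}

The proof in \cite{CC} has two parts. The first compares the N\'eron--Severi and Brauer groups of a fibre with those of the generic fibre, using the theorem of the fixed part and the Lefschetz $(1,1)$ theorem. The second, which holds most of the difficulty, is the uniform open image theorem of Cadoret and Tamagawa \cite{UOI2}. Its proof rests on a structure theorem for towers of curves of bounded gonality and on the case $d=1$, treated in \cite{UOI1}.

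We dispense with the first part. Under the Tate conjecture, the divisor classes can be read off from the image of Galois, so no comparison with the generic fibre is needed. (That comparison also gives the unconditional variant \cite[Theorem 3.5.1]{CC}, which we do not discuss.)

We replace the second part by three short estimates. A point whose Galois image does not contain the congruence subgroup of level $\ell^n$ lifts to a cover of $S$ of degree $N$ \emph{exponential} in $n$. The monodromy group of this cover has diameter $D$ \emph{polynomial} in $n$. Finally, the gonality of any cover is at least a constant times $N/D^2$. So the gonality is large, and there are only finitely many such points of degree at most $d$. Two deep results are quoted, both of which already underlie the earlier proof: Faltings' theorem on subvarieties of abelian varieties, and Deligne's semisimplicity theorem.

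\medskip

The ingredients have well-known sources. Lifting points to covers and applying the Faltings--Frey criterion is the strategy of \cite{UOI2}, and Lemma \ref{lem:index} is a quantitative form of the Frattini argument used in \cite{UOI1,UOI2}. Lemma \ref{lem:diameter} is the Solovay--Kitaev procedure, applied to $\ell$-adic groups by Gamburd--Shahshahani \cite{GS}, Dinai \cite{Dinai} and, in essentially the present generality, Bradford \cite[Theorems 1.2 and 1.4]{Bradford}. Analytic lower bounds for gonality come from Hersch \cite{Hersch}, Yang--Yau \cite{YY} and Li--Yau \cite{LY}, and were applied to modular curves by Zograf \cite{Zograf} and Abramovich \cite{Abramovich}. The work closest in method is that of Ellenberg, Hall and Kowalski \cite{EHK}, who treat level $\ell$ for varying $\ell$. They pass from diameter to gonality through the spectra of a graph and of a hyperbolic surface, using results of Diaconis--Saloff-Coste, Brooks, Burger, Kelner and Li--Yau. Proposition \ref{prop:gonality} is a direct version of that passage.

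We have not found in the literature the remark that these ideas together give the theorem of \cite{UOI2}. For the torsion of abelian schemes, Ji, Song and Xie \cite{JSX} recently found a different alternative to \cite{UOI2}, based on Betti foliations and arithmetic equidistribution.

\bigskip

\noindent\textbf{Outline of the paper.} In Section \ref{sec:brauer} we bound the Brauer group in terms of the image of Galois. Section \ref{sec:estimates} contains the three estimates. They are combined in Section \ref{sec:proof} to prove Theorem \ref{thm:main}.

\bigskip

\noindent\textbf{Notation.} A curve over $k$ is a one-dimensional $k$-scheme of finite type. The gonality of a smooth connected complex curve is the least degree of a nonconstant rational function on it. We put $\Br(Y)=H^2(Y,\mathbb G_m)$, and $[\ell^\infty]$ denotes $\ell$-primary torsion.

Throughout, $H$ is a free $\Z_\ell$-module of finite rank and $V=H\otimes\Q_\ell$. Congruences between matrices are taken in $\End(H)$. For a closed subgroup $G\subset\GL(H)$, we write $G(n)$ for the open normal subgroup of elements congruent to $1$ modulo $\ell^n$.

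\section{A bound for Brauer groups in terms of Galois images}\label{sec:brauer}

\subsection{} For a closed subgroup $G\subset\GL(H)$, let $V_G\subset V$ be the subspace of vectors fixed by some open subgroup of $G$, and put
$$b(G)=\big|\big(V/(H+V_G)\big)^G\big|\in\Z_{\geq1}\cup\{\infty\}.$$
The next proposition is the classical link between the Tate conjecture and the Brauer group (compare \cite{Tate} and \cite[Proposition 2.1.1]{CC}). What matters for us is that $b(U)$ depends only on the matrix group $U$.

\begin{proposition}\label{prop:brauer}
Let $Y$ be smooth and proper over a field $K$ of characteristic zero, and assume that $Y$ satisfies the $\ell$-adic Tate conjecture for divisors. Let $H$ be $H^2(Y_{\overline K},\Z_\ell(1))$ modulo torsion, let $G\subset\GL(H)$ be the image of $\Gal(\overline K/K)$, and let $\tau$ be the order of the torsion subgroup of $H^3(Y_{\overline K},\Z_\ell(1))$. Then, for every open subgroup $U\subset G$,
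$$\big|\Br(Y_{\overline K})^{\Gal(\overline K/K)}[\ell^\infty]\big|\leq\tau\, b(U)<\infty.$$
\end{proposition}

\begin{proof}
Let $A\subset V$ be the span of the classes of line bundles. By hypothesis $A=V_G=V_U$. The Kummer sequence identifies $\Br(Y_{\overline K})[\ell^\infty]$ with the quotient of $H^2(Y_{\overline K},\Q_\ell/\Z_\ell(1))$ by the image of $A$. The cohomology sequence of $0\to\Z_\ell\to\Q_\ell\to\Q_\ell/\Z_\ell\to0$ therefore gives a Galois-equivariant exact sequence
$$0\to V/(H+A)\to\Br(Y_{\overline K})[\ell^\infty]\to H^3(Y_{\overline K},\Z_\ell(1))_{\rm tors}\to0.$$
Taking invariants gives the first inequality.

Choose line bundles $\mathcal L_1,\dots,\mathcal L_r$ whose classes form a basis of $A$. A numerically trivial line bundle has a positive power algebraically equivalent to zero \cite[XIII, 4.6]{SGA6}, so its class in $V$ vanishes. Hence there are integral curves $C_1,\dots,C_r\subset Y_{\overline K}$ with $\det(\deg\mathcal L_i|_{C_j})\neq0$. Pullback to their normalizations is a linear map $V\to\Q_\ell^r$ which is bijective on $A$ and invariant under an open subgroup $U'\subset U$. Its kernel $W$ is a $U'$-stable complement of $A$, and $W^{U'}\subset W\cap V_G=0$. Thus $(V/A)^U=0$.

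Let $T$ be the image of $H$ in $V/A$. If $b(U)$ were infinite, then $(V/A)/T$ would contain $U$-fixed elements of order $\ell^n$ for every $n$. These give vectors $v_n\in T\smallsetminus\ell T$ fixed by $U$ modulo $\ell^nT$. A limit point of $(v_n)$ would be a nonzero element of $(V/A)^U$.
\end{proof}

\section{Index, diameter and gonality}\label{sec:estimates}

\subsection{}\label{sub:lie} Recall that a closed subgroup $G\subset\GL(H)$ is an $\ell$-adic Lie group \cite[Part II, Chapter V]{Serre}. Let $\g\subset\End(V)$ be its Lie algebra and $L=\g\cap\End(H)$. There is an integer $n_G\geq2$ such that
\begin{equation}\label{eq:exp}
G(n)=\exp(\ell^nL)\qquad\text{for all }n\geq n_G.
\end{equation}
For $x\in\ell^n\End(H)$ and $n\geq2$, the exponential series gives $\exp(x)\equiv1+x\pmod{\ell^{2n-1}}$.

\begin{lemma}\label{lem:index}
Let $G'\subset G$ be a closed subgroup and $n\geq n_G$. If $G'$ does not contain $G(n)$, then
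$$[G:G'G(n)]\geq2^{\,n-n_G}.$$
\end{lemma}

\begin{proof}
It is enough to show that each inclusion in the chain $G'G(n_G)\supset\dots\supset G'G(n)$ is strict. Suppose that $G'G(m)=G'G(m+1)$ with $n_G\leq m<n$. By \eqref{eq:exp}, any element of $G(m+1)$ has the form $g^\ell$ with $g\in G(m)$. Choose $h\in G'$ with $h\equiv g\pmod{\ell^{m+1}}$. Since $g$ and $h$ are congruent to $1$ modulo $\ell$,
$$g^\ell-h^\ell=\sum_{i=0}^{\ell-1}g^i(g-h)h^{\ell-1-i}\equiv\ell(g-h)\equiv0\pmod{\ell^{m+2}}.$$
So $G'G(m+1)=G'G(m+2)$. By induction $G(m)\subset\bigcap_jG'G(j)=G'$, a contradiction.
\end{proof}

\subsection{} Let $\Gamma\subset\GL(H)$ be a closed subgroup, and let $\Sigma=\Sigma^{-1}$ be a finite set generating a dense subgroup of $\Gamma$. Let $D(n)$ be the least positive integer such that every element of $\Gamma$ is congruent modulo $\ell^n$ to a word in $\Sigma$ of length at most $D(n)$. This is a nondecreasing function of $n$.

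\begin{lemma}\label{lem:diameter}
If the Lie algebra $\g$ of $\Gamma$ is perfect, that is, $\g=[\g,\g]$, then $D(n)$ is bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be a basis of $L=\g\cap\End(H)$. As $\g$ is perfect, $\sum_i[e_i,L]$ contains $\ell^cL$ for some $c\geq0$. Let $m\geq n_\Gamma$, and call a word \emph{short} if its length is at most $D(2m+c)$.

Every element of $\Gamma$ is a short word times an element $h\in\Gamma(2m+c)$. By \eqref{eq:exp} we can write
$$h=\exp(z),\qquad z=\sum_{i=1}^r[x_i,y_i],\qquad x_i,y_i\in\ell^mL.$$
Approximating $\exp(x_i)$ and $\exp(y_i)$, we find short words $a_i\equiv1+x_i$ and $b_i\equiv1+y_i\pmod{\ell^{2m-1}}$. Then
$$a_ib_ia_i^{-1}b_i^{-1}=1+[a_i-1,b_i-1]\,a_i^{-1}b_i^{-1}\equiv1+[x_i,y_i]\pmod{\ell^{3m-1}}.$$
Modulo $\ell^{3m-1}$, the product of these $r$ commutators is congruent to $1+z$, hence to $h$. Therefore
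$$D(3m-1)\leq(4r+1)\,D(2m+c).$$
Taking $m=\lfloor n/3\rfloor+1$ gives $D(n)\leq(4r+1)D(\lfloor3n/4\rfloor)$ for all large $n$, and the lemma follows by iteration.
\end{proof}

\subsection{} We now relate diameter to gonality.

\begin{proposition}\label{prop:gonality}
Let $S$ be a smooth connected affine curve over $\C$, and let $\Sigma=\Sigma^{-1}$ be a finite generating set of its topological fundamental group $\Delta$. There is a constant $c>0$ with the following property. Let $Z\to S$ be a connected finite \'etale cover of degree $N$, and suppose that every element of its monodromy group is represented by a word in $\Sigma$ of length at most $D$, where $D\geq1$. Then $Z$ has gonality at least $cN/D^2$.
\end{proposition}

We identify $\mathbb P^1(\C)$ conformally with the unit sphere $\Sph\subset\R^3$, and first recall Hersch's lemma \cite{Hersch}.

\begin{lemma}\label{lem:hersch}
If $\mu$ is a probability measure without atoms on $\Sph$, there is a M\"obius transformation $\phi$ of $\Sph$ with $\int\phi\,d\mu=0$ in $\R^3$.
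\end{lemma}

\begin{proof}
For $a$ in the open unit ball, $\phi_a(x)=a+(1-|a|^2)(x+a)/|x+a|^2$ is a M\"obius transformation of $\Sph$. As $a\to p\in\Sph$, we have $\phi_a(x)\to p$ for all $x\neq-p$. So $a\mapsto\int\phi_a\,d\mu$ extends to a continuous map on the closed ball which is the identity on the boundary. Such a map has a zero, by Brouwer's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gonality}]
The universal cover $\widetilde S$ is the unit disc or the plane. Fix a Euclidean disc $\Omega$, relatively compact in $\widetilde S$, and so large that $\Omega\cap\sigma^{-1}\Omega\neq\emptyset$ for all $\sigma\in\Sigma$. The fibres of $\Omega\to S$ have at most $m$ points, for some $m$. Integrals are taken with respect to Lebesgue measure, and the constants implied by $\ll$ depend only on $S$, $\Sigma$ and $\Omega$.

Write $Z=\Delta\backslash(\widetilde S\times I)$, where $I$ is a transitive $\Delta$-set with $N$ elements. A nonconstant rational function $f$ on $Z$ has $N$ branches $f_i:\widetilde S\to\Sph$, $i\in I$. Together they form a smooth map
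$$F=(f_i)_{i\in I}:\widetilde S\to(\R^3)^I,\qquad\|F\|^2=N,\qquad F(\sigma z)=\sigma F(z)\quad(\sigma\in\Delta),$$
where $\Delta$ acts isometrically on $(\R^3)^I$ by permuting the factors. Let $v=(v_i)$ be the mean of $F$ over $\Omega$. Apply Lemma \ref{lem:hersch} to the normalized sum of the images under the $f_i$ of Lebesgue measure on $\Omega$. After composing $f$ with a M\"obius transformation, which preserves its degree, we may assume that $\sum_iv_i=0$.

Since $f_i$ is holomorphic, $\int_\Omega|\nabla f_i|^2$ is twice the area of $f_i(\Omega)$, counted with multiplicity. The map $\Omega\times I\to Z\to\Sph$ is at most $(m\deg f)$-to-one. The Poincar\'e inequality on $\Omega$, applied to each real coordinate of $F$, thus gives
\begin{equation}\label{eq:poincare}
\int_\Omega\|F-v\|^2\ll\int_\Omega\|\nabla F\|^2\leq2m\area(\Sph)\deg f.
\end{equation}
For $\sigma\in\Sigma$ and $z\in\Omega\cap\sigma^{-1}\Omega$, equivariance gives
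$$\|\sigma v-v\|\leq\|F(z)-v\|+\|F(\sigma z)-v\|.$$
Square this and integrate over $\Omega\cap\sigma^{-1}\Omega$. The Jacobian of $\sigma$ is bounded away from zero on $\Omega$, so \eqref{eq:poincare} yields $\|\sigma v-v\|^2\ll\deg f$. By the triangle inequality, $\|gv-v\|^2\ll D^2\deg f$ for every $g$ in the monodromy group. The average of $gv$ over that group is zero, because the group is transitive on $I$ and $\sum_iv_i=0$. Hence $\|v\|^2\ll D^2\deg f$, and
\[N=\frac1{\area(\Omega)}\int_\Omega\|F\|^2=\|v\|^2+\frac1{\area(\Omega)}\int_\Omega\|F-v\|^2\ll D^2\deg f.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on, $k$ is a finitely generated field of characteristic zero, and we fix an embedding $\overline k\subset\C$.

\subsection{} Here are the two deep results that we quote. The first is \cite[Corollaire 4.2.9(a)]{Deligne}. The second is the Mordell--Lang conjecture, proved by Faltings \cite{Faltings}; see also \cite{McQuillan} for the statement over $\C$.

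\begin{fact}\label{fact:deligne}
Let $\pi:X\to S$ be a smooth proper morphism, with $S$ a smooth connected complex variety. The Zariski closure of the monodromy group of $R^i\pi_*\Q$ has semisimple identity component.
\end{fact}

\begin{fact}\label{fact:faltings}
Let $J$ be a complex abelian variety, and let $W\subset J$ be a closed subvariety containing no translate of a nonzero abelian subvariety. Then $W$ meets every finitely generated subgroup of $J(\C)$ in a finite set.
\end{fact}

The following consequence is due to Frey \cite{Frey}; see also \cite{AH}. We include the argument because $k$ need not be a number field.

\begin{lemma}\label{lem:frey}
Let $Z$ be a smooth connected curve over $k$ such that the components of $Z_\C$ have gonality greater than $2d$. Then $Z$ has finitely many closed points of degree at most $d$.
\end{lemma}

\begin{proof}
Replacing $k$ by the field of constants of $Z$, we may assume that $Z$ is geometrically connected, and we may also take it projective. Let $J$ be its Jacobian. On $Z_\C$, linearly equivalent effective divisors of degree at most $2d$ are equal.

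For $e\leq d$, let $W\subset\Pic^e(Z_\C)$ be the locus of effective classes. Suppose that $[P]+B\subset W$, with $P$ effective and $B\subset J_\C$ an abelian subvariety. For $\beta\in B$, let $P_\beta$ be the effective divisor of class $[P]+\beta$. Then $P_\beta+P_{-\beta}=2P$, which leaves finitely many possibilities for $P_\beta$. So $B=0$, and Fact \ref{fact:faltings} applies to any translate of $W$ in $J_\C$. The closed points of degree $e$ give distinct points of $W$ whose differences lie in $J(k)$. This group is finitely generated \cite{LN}, so there are finitely many such points.
\end{proof}

\subsection{}\label{sub:image} Let $S$ be a smooth, affine, geometrically connected curve over $k$, and let $\rho:\pi_1(S)\to\GL(H)$ be a continuous representation. Put
$$\Pi=\rho(\pi_1(S)),\qquad\Gamma=\rho(\pi_1(S_{\overline k})).$$
A point $s\in S(K)$, with $K/k$ finite, gives a map $\Gal(\overline k/K)\to\pi_1(S)$. Its image $G_s$ in $\Pi$ is well defined up to conjugation. The group $\Gamma$ is normal in $\Pi$, and $\Pi/\Gamma$ is a quotient of $\Gal(\overline k/k)$, so
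\begin{equation}\label{eq:degree}
[\Pi:\Gamma G_s]\leq[K:k].
\end{equation}
We can now prove the uniform open image theorem \cite[Theorem 1.1]{UOI2}, in the following form.

\begin{proposition}\label{prop:open}
Assume that the Lie algebra of $\Gamma$ is perfect, and let $d\geq1$. There exist an integer $n$ and a finite set $E$ of closed points of $S$ such that $G_s\supset\Pi(n)$ for every $s\in S(K)$, $[K:k]\leq d$, which does not lie over $E$.
\end{proposition}

\begin{proof}
Fix a finite symmetric generating set of the topological fundamental group of $S(\C)$. Its image generates a dense subgroup of $\Gamma$. Let $D(n)$ and $c$ be as in Lemma \ref{lem:diameter} and Proposition \ref{prop:gonality}. Since $D(n)$ grows at most polynomially, we can choose $n\geq n_\Pi$ with
$$\frac{c\,2^{\,n-n_\Pi}}{d\,D(n)^2}>2d.$$
Consider the finitely many subgroups $U\subset\Pi$ such that
\begin{equation}\label{eq:U}
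U\supset\Pi(n),\qquad[\Pi:U]\geq2^{\,n-n_\Pi},\qquad[\Pi:\Gamma U]\leq d.
\end{equation}
Let $S_U\to S$ be the connected \'etale cover with fibre $\Pi/U$. The components of $(S_U)_\C$ correspond to the orbits of $\Gamma$ on $\Pi/U$. As $\Gamma$ is normal, each of them has degree $[\Pi:U]/[\Pi:\Gamma U]\geq2^{\,n-n_\Pi}/d$ over $S_\C$. As $\Pi(n)$ acts trivially on $\Pi/U$, each has monodromy group a quotient of $\Gamma/\Gamma(n)$. By Proposition \ref{prop:gonality}, each has gonality greater than $2d$. By Lemma \ref{lem:frey}, the curves $S_U$ have finitely many closed points of degree at most $d$. Let $E$ be the set of their images in $S$.

Suppose that $s\in S(K)$, $[K:k]\leq d$, and $G_s\not\supset\Pi(n)$. Then $U=G_s\Pi(n)$ satisfies \eqref{eq:U}, by Lemma \ref{lem:index} and \eqref{eq:degree}. Since $G_s$ fixes a point of $\Pi/U$, the point $s$ lifts to $S_U(K)$. So $s$ lies over $E$.
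\end{proof}

\subsection{} It remains to put Propositions \ref{prop:brauer} and \ref{prop:open} together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $s\in S(K)$ \emph{admissible} if $[K:k]\leq d$ and $X_s$ satisfies the $\ell$-adic Tate conjecture for divisors.

First consider the admissible points over one closed point $x$ of $S$. Let $H$, $G$ and $\tau$ be attached to the fibre $X_x$ as in Proposition \ref{prop:brauer}, and fix $m$ with $2^{\,m-n_G}>d$. The Galois image of any such point has index at most $d$ in $G$, so it contains $G(m)$ by Lemma \ref{lem:index}. Proposition \ref{prop:brauer} bounds all the corresponding Brauer groups by $\tau\,b(G(m))$, and this number is finite as soon as one such point exists.

We are therefore free to discard finitely many closed points. Passing to the reduced subscheme and treating the components separately, we may assume that $S$ is smooth, affine and connected. Replacing $k$ by the field of constants of $S$, which does not increase the degrees of points, we may assume that $S$ is geometrically connected.

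The sheaves $R^i\pi_*\Z_\ell(1)$ are lisse and compatible with base change. In particular, the order $\tau$ of the torsion in $H^3$ is the same for all geometric fibres. Now let $H$ be a stalk of $R^2\pi_*\Z_\ell(1)$ modulo torsion, with its action of $\pi_1(S)$, and use the notation of \S\ref{sub:image}. Then $G_s$ is the Galois image attached to $X_s$ in Proposition \ref{prop:brauer}.

Let $\mathbf G$ be the Zariski closure of $\Gamma$ in $\GL(V)$. By Fact \ref{fact:deligne} and the comparison of \'etale with singular cohomology, $\Lie\mathbf G$ is semisimple. The subalgebra $\Lie\Gamma\subset\Lie\mathbf G$ is stable under conjugation by $\Gamma$, hence by $\mathbf G$. It is thus an ideal of a semisimple Lie algebra, and so it is perfect.

Let $n$ and $E$ be given by Proposition \ref{prop:open}. The points over $E$ have already been dealt with. For any other admissible $s\in S(K)$, the group $\Pi(n)$ is an open subgroup of $G_s$, and Proposition \ref{prop:brauer} gives
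$$\big|\Br(X_{s,\overline k})^{\Gal(\overline k/K)}[\ell^\infty]\big|\leq\tau\,b(\Pi(n))<\infty.$$
This bound does not depend on $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abramovich} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Int. Math. Res. Not. (1996), no. 20, 1005--1011.

\bibitem{AH} D. Abramovich and J. Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. \textbf{78} (1991), 227--238.

\bibitem{SGA6} P. Berthelot, A. Grothendieck and L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch} (SGA 6), Lecture Notes in Math. 225, Springer, 1971.

\bibitem{Bradford} H. Bradford, \emph{New uniform diameter bounds in pro-$p$ groups}, arXiv:1410.3007.

\bibitem{CC} A. Cadoret and F. Charles, \emph{A remark on uniform boundedness for Brauer groups}, arXiv preprint, January 2018.

\bibitem{UOI1} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, I}, Duke Math. J. \textbf{161} (2012), 2605--2634.

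\bibitem{UOI2} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. \textbf{162} (2013), 2301--2344.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Dinai} O. Dinai, \emph{Diameters of Chevalley groups over local rings}, arXiv:1201.4686.

\bibitem{EHK} J. Ellenberg, C. Hall and E. Kowalski, \emph{Expander graphs, gonality, and variation of Galois representations}, Duke Math. J. \textbf{161} (2012), 1233--1275.

\bibitem{Faltings} G. Faltings, \emph{The general case of S. Lang's conjecture}, in Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem{GS} A. Gamburd and M. Shahshahani, \emph{Uniform diameter bounds for some families of Cayley graphs}, Int. Math. Res. Not. (2004), no. 71, 3813--3824.

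\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A \textbf{270} (1970), 1645--1648.

\bibitem{JSX} Z. Ji, J. Song and J. Xie, \emph{A geometric approach to the uniform boundedness of $\ell$-primary torsion points}, arXiv:2601.15089.

\bibitem{LN} S. Lang and A. N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{McQuillan} M. McQuillan, \emph{Division points on semi-abelian varieties}, Invent. Math. \textbf{120} (1995), 143--159.

\bibitem{Serre} J.-P. Serre, \emph{Lie algebras and Lie groups}, Lecture Notes in Math. 1500, Springer, 1992.

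\bibitem{Tate} J. Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 71--83.

\bibitem{VAV} A. V\'arilly-Alvarado and B. Viray, \emph{Abelian $n$-division fields of elliptic curves and Brauer groups of product Kummer \& abelian surfaces}, Forum Math. Sigma \textbf{5} (2017), e26.

\bibitem{YY} P. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{7} (1980), 55--63.

\bibitem{Zograf} P. Zograf, \emph{Small eigenvalues of automorphic Laplacians in spaces of cusp forms}, Zap. Nauchn. Sem. LOMI \textbf{134} (1984), 157--168.

\end{thebibliography}

\end{document}
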